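\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{informal}{Theorem \ref{thm:l1} ($\ell_1$-filter, informal)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Lip}{\mathcal{L}ip}
\newcommand{\R}{\mathbb{R}}

\title{Local Lipschitz Filters for Bounded-Range Functions\\ from a Single Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the local Lipschitz filters of Lange, Linder, Raskhodnikova, and Vasilyan (SODA '25) for functions $f:[n]^d\to[0,r]$. Their $\ell_1$-respecting filter gives access to a $(1+\gamma)$-Lipschitz function that is at most twice as far from $f$ as the nearest Lipschitz function. It repairs $f$ in $\Theta(\log(r/\gamma))$ rounds, each based on a new maximal matching. We give a short proof of this theorem that has no rounds: we take one maximal matching, in an unfolded version of the violation graph, and read off the output from a formula. For constant $\gamma$, this also lowers the running time from $(d^r\log n)^{O(\log r)}$ to $d^{O(r)}\polylog n$. The same formula yields their $\ell_0$-respecting filter. Finally, we prove their $(d/r)^{\Omega(r)}$ lower bound directly, without passing through distribution-free testing.
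\end{abstract}

\section{Introduction}

We consider the task of making a function Lipschitz while reading only a few of its values. A \emph{local filter}, a notion due to Saks and Seshadhri~\cite{SS10}, receives a query $x$, makes a few \emph{lookups} to an input function $f$, and returns $g(x)$. The function $g$ must have the desired property and may depend only on $f$ and a random seed. The filter is \emph{distance-respecting} if $g$ is not much farther from $f$ than the property requires.

Jha and Raskhodnikova~\cite{JR13} introduced filters for the Lipschitz property as a tool for private data analysis. For functions on $[n]^d$ with unrestricted range, Awasthi et al.~\cite{AJMR14} proved a lower bound exponential in $d$. Lange, Linder, Raskhodnikova, and Vasilyan~\cite{LLRV25} showed that restricting the range to $[0,r]$ removes this obstacle, even for distance-respecting filters, and gave applications to privacy and tolerant testing.

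\subsection{Our Contributions}

Our main contribution is a simpler proof of the $\ell_1$-filter theorem~\cite[Theorem~2.1]{LLRV25}. It retains all guarantees of that theorem and improves the running time.

\begin{informal}
There is a local filter for functions $f:[n]^d\to[0,r]$ whose output $g_\rho$ on seed $\rho$ satisfies the following.
\begin{itemize}
\item \textbf{Efficiency:} Each value of $g_\rho$ is computed with $d^{O(r)}\polylog n$ time and lookups.
\item \textbf{Consistency:} For all but an $n^{-d}$ fraction of the seeds, $g_\rho$ is $1.01$-Lipschitz. For every seed, $\|g_\rho-f\|_1\le 2\|h-f\|_1$ for all Lipschitz $h$. In particular, Lipschitz inputs are never changed.
\end{itemize}
\end{informal}

The running time in~\cite{LLRV25} is $(d^r\polylog n)^{O(\log r)}$, and we know of no other earlier proof of the theorem. Later work addresses different guarantees. Linder et al.~\cite{LRSS25} give a deterministic filter for functions of sets that looks up only subsets of the query; to our knowledge, it has not been shown to be distance-respecting. Lange, Marcussen, and Vasilyan~\cite{LMV26} locally correct functions on Gaussian space, with additive error.

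We also give short proofs of the other two theorems on filters in~\cite{LLRV25}: the $\ell_0$-filter (Section~\ref{sec:l0}) and the lower bound (Section~\ref{sec:lb}). We do not reprove the applications or the lower bound for distribution-free testing.

\subsection{Our Techniques}

\paragraph{Algorithms.}
The $\ell_1$-filter of~\cite{LLRV25} repeatedly matches badly violated pairs and moves their values towards each other. A move can create new violations, so the proof needs a case analysis to show that each round makes progress. It then needs a potential argument to bound the distance traveled, and a recursion to simulate all rounds locally.

We instead decide once \emph{how far} each value may move. Suppose that we have allowances $z(x)\ge0$ such that $z(x)+z(y)$ is at least the amount by which the pair $x,y$ is violated. Then McShane's envelope~\cite{McS34}, applied to $f-z$, is Lipschitz and stays within $z$ of $f$. To find small allowances, we make several copies of each point and represent a violation of $w$ units by $w$ disjoint edges between copies. We take a maximal matching and let $z(x)$ count the matched copies of $x$. The factor $2$ in the theorem is the usual factor between maximal matchings and vertex covers.

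The graph on the copies is the \emph{unfolded graph} of Kao, Lam, Sung, and Ting~\cite{KLST01}, a standard tool for weighted matching (see, e.g.,~\cite{BDL21}). The vertex cover in Claim~\ref{clm:small} is built as in their Lemma~4.1. Berman, Raskhodnikova, and Yaroslavtsev~\cite{BRY14} characterized the $\ell_1$-distance to Lipschitzness by a maximum weight matching, and our allowances are dual to such matchings. What we add is the combination of unfolding with the envelope, which eliminates the iteration. The only result we use without proof is Ghaffari's local algorithm for maximal matching~\cite{Gha22}, which~\cite{LLRV25} uses in every round.

\paragraph{Lower bounds.}
The hard instances in~\cite{LLRV25} place cones around exponentially many pairs of points. We keep one pair and compare the runs of the filter on three functions. This argument is close in spirit to earlier lower bounds for filters~\cite{JR13,AJMR14} and to the query lower bound for privacy wrappers in~\cite{LRSS25}.

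\subsection{Preliminaries on Lipschitz Functions}

Throughout, $G=(V,E)$ is a connected graph with $N$ vertices, degrees at most $D$, and shortest-path distance $\dist$. The \emph{hypergrid} has $V=[n]^d$ and $D=2d$, and its distance is $|x-y|=\sum_k|x_k-y_k|$. The \emph{hypercube} $\{0,1\}^d$ is the case $n=2$. (When $d=1$, read $d^{O(r)}$ as $2^{O(r)}$.)

\begin{definition}[Lipschitz functions and distances]
We call $f:V\to\R$ \emph{$c$-Lipschitz} if $|f(x)-f(y)|\le c\dist(x,y)$ for all $x,y$, and \emph{Lipschitz} if this holds with $c=1$. A pair is \emph{violated} if $|f(x)-f(y)|>\dist(x,y)$. Write $\|f\|_1=\frac1N\sum_x|f(x)|$ and $\|f\|_0=\frac1N|\{x:f(x)\ne0\}|$. For $p\in\{0,1\}$, let $\ell_p(f,\Lip)$ be the minimum of $\|f-h\|_p$ over Lipschitz $h$.
\end{definition}

The input is always a function $f:V\to[0,r]$. We assume $r>1$, since otherwise $f$ is already Lipschitz. The ball $B(x)=\{y:\dist(x,y)<r\}$ has at most $\Delta:=(D+1)^r$ points. Arithmetic on function values has unit cost.

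\subsection{Preliminaries on Local Computation Algorithms}

\begin{definition}[Local Lipschitz filter~\cite{LLRV25}]
A \emph{local $(c,\delta)$-Lipschitz filter} takes a query $x\in V$ and a seed $\rho$, looks up values of $f$ and adjacency lists of $G$, and returns a number $g_\rho(x)$. It \emph{fails} on $f$ if $g_\rho$ is not $c$-Lipschitz, or if $f$ is $c$-Lipschitz and $g_\rho\ne f$. For each $f$, it must fail with probability at most $\delta$. It is \emph{$\ell_p$-respecting with blowup $2$} if $\|g_\rho-f\|_p\le2\ell_p(f,\Lip)$ for every seed that makes $g_\rho$ $c$-Lipschitz.
\end{definition}

\begin{theorem}[Ghaffari~\cite{Gha22}, in the form stated in~\cite{LRV22}]\label{thm:match}
For all $N_0,\Delta_0$ and $\delta\in(0,1)$, there is an algorithm that, given a seed $\rho$ and adjacency list access to a graph $H$ with $N_0$ vertices and degrees at most $\Delta_0$, accepts or rejects any queried edge of $H$. The seed length and the time per query are $\poly(\Delta_0\log(N_0/\delta))$. With probability at least $1-\delta$ over $\rho$, the accepted edges form a maximal matching.
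\end{theorem}

Let $M_\rho(H)$ be the set of accepted edges that touch no other accepted edge. It is a matching for every seed, and it is maximal with probability at least $1-\delta$. With $O(\Delta_0^2)$ queries, we can tell whether a given vertex is matched in $M_\rho(H)$.

\section{$\ell_1$-respecting Local Lipschitz Filter}

\begin{theorem}\label{thm:l1}
Let $\gamma>0$ and $\delta\in(0,1)$. Functions $f:[n]^d\to[0,r]$ admit an $\ell_1$-respecting local $(1+\gamma,\delta)$-Lipschitz filter with blowup $2$. Its seed length is $d^{O(r)}\polylog(n/\delta)$, and its lookup and time complexity per query are
\[
\lceil r/\gamma\rceil^{O(1)}\cdot d^{O(r)}\polylog(n/\delta).
\]
If $f$ is $(1+\gamma)$-Lipschitz, and in particular if it is Lipschitz, then $g_\rho=f$ for every seed $\rho$.
\end{theorem}

Theorem~2.1 of~\cite{LLRV25} allows seed length $d^{O(r)}\polylog(n\log(r/\gamma)/\delta)$ and complexity $(d^r\polylog(n/\delta))^{O(\log(r/\gamma))}$. It follows from Theorem~\ref{thm:l1} because $(r/\gamma)^{O(1)}=2^{O(\log(r/\gamma))}$. We define the output function in Section~\ref{sec:global} and evaluate it locally in Section~\ref{sec:local}.

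\subsection{Analysis of the Global Filter}\label{sec:global}

\begin{definition}[Cover, correction]
Let $c\ge1$ and $z:V\to[0,\infty)$. We call $z$ a \emph{$c$-cover} if
\[
z(x)+z(y)\ge|f(x)-f(y)|-c\dist(x,y)\qquad\text{for all }x,y\in V.
\]
Whether or not $z$ is a cover, the \emph{$c$-correction of $f$ by $z$} is the function $g=\min(u,f+z)$, where
\begin{equation}\label{eq:u}
u(x)=\max\Big(0,\ \max_{y\in V}\big(f(y)-z(y)-c\dist(x,y)\big)\Big).
\end{equation}
\end{definition}

\begin{definition}[Unfolded violation graph]
Set $\eta=\gamma/2$ and $K=\lceil r/\eta\rceil$, and let
\[
w(x,y)=\left\lceil\frac{|f(x)-f(y)|-(1+\gamma)\dist(x,y)}{\eta}\right\rceil .
\]
The graph $U_f$ has vertex set $V\times[K]$, and $(x,i)$ is adjacent to $(y,j)$ if and only if $i+j=w(x,y)+1$. We call $(x,i)$ a \emph{copy} of $x$.
\end{definition}

Note that $w(x,y)\le K$. Copies of $x$ and $y$ can be adjacent only if $w(x,y)\ge1$, which implies $1\le\dist(x,y)<r$.

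\begin{algorithm}[H]
\caption{\textsc{UnfoldedFilter}}\label{alg:filter}
\textbf{Input:} Graph $G$, function $f:V\to[0,r]$, parameter $\gamma>0$, and a matching $M$ in $U_f$\\
\textbf{Output:} Function $g:V\to[0,r]$
\begin{algorithmic}[1]
\State Set $z(x)\gets\eta\cdot(\text{number of copies of $x$ matched by $M$})$ for all $x\in V$
\State \Return the $(1+\gamma)$-correction of $f$ by $z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:global}
For every matching $M$, the output $g$ of Algorithm~\ref{alg:filter} satisfies $\|g-f\|_1\le2\ell_1(f,\Lip)$, and $g=f$ if $f$ is $(1+\gamma)$-Lipschitz. If $M$ is maximal, then $g$ is $(1+\gamma)$-Lipschitz.
\end{lemma}

The proof consists of three claims: a cover yields a good correction, $z$ is a cover, and $z$ is small.

\begin{claim}\label{clm:envelope}
Let $c\ge1$ and $z:V\to[0,\infty)$. The $c$-correction $g$ of $f$ by $z$ satisfies $|g-f|\le z$ pointwise. If $z$ is a $c$-cover, then $g$ is $c$-Lipschitz.
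\end{claim}
\begin{proof}
Taking $y=x$ in \eqref{eq:u} gives $u\ge f-z$, so $f-z\le g\le f+z$. If $z$ is a $c$-cover, then every term in \eqref{eq:u}, including $0$, is at most $f(x)+z(x)$. Hence $g=u$, which is a maximum of $c$-Lipschitz functions and so is $c$-Lipschitz.
\end{proof}

\begin{claim}\label{clm:cover}
If $M$ is maximal, then the function $z$ in Algorithm~\ref{alg:filter} is a $(1+\gamma)$-cover.
\end{claim}
\begin{proof}
Fix $x,y$ and let $w=w(x,y)$. It suffices to show that $z(x)+z(y)\ge\eta w$, so assume $w\ge1$. The $w$ edges $\{(x,i),(y,w+1-i)\}$ with $i\in[w]$ are pairwise disjoint, and by maximality each has a matched endpoint. Thus $x$ and $y$ together have at least $w$ matched copies.
\end{proof}

\begin{claim}\label{clm:small}
For every matching $M$, the function $z$ in Algorithm~\ref{alg:filter} satisfies $\|z\|_1\le2\ell_1(f,\Lip)$.
\end{claim}
\begin{proof}
Let $h$ be any Lipschitz function and let $e=|f-h|$. For every edge $\{(x,i),(y,j)\}$ of $U_f$,
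\begin{align*}
\eta(i+j)&<|f(x)-f(y)|-(1+\gamma)\dist(x,y)+2\eta &&\text{since $i+j=w(x,y)+1$}\\
&\le|f(x)-f(y)|-\dist(x,y) &&\text{since $2\eta=\gamma$ and $\dist(x,y)\ge1$}\\
&\le e(x)+e(y) &&\text{since $|h(x)-h(y)|\le\dist(x,y)$.}
\end{align*}
So every edge has an endpoint in $C=\{(x,i):\eta i\le e(x)\}$, and therefore $|M|\le|C|$. Since $C$ contains at most $e(x)/\eta$ copies of each $x$, we get $\sum_xz(x)=2\eta|M|\le2\eta|C|\le2\sum_xe(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Claims~\ref{clm:envelope} and~\ref{clm:small} give the distance bound, and Claims~\ref{clm:envelope} and~\ref{clm:cover} give the Lipschitz bound. If $f$ is $(1+\gamma)$-Lipschitz, then $U_f$ has no edges, so $z=0$ and $g=f$.
\end{proof}

\subsection{Analysis of the Local Filter}\label{sec:local}

\begin{lemma}\label{lem:local}
Let $g_\rho$ be the output of Algorithm~\ref{alg:filter} with $M=M_\rho(U_f)$. This defines an $\ell_1$-respecting local $(1+\gamma,\delta)$-Lipschitz filter over $G$ with blowup $2$, seed length $\poly(\Delta\log(NK/\delta))$, and lookup and time complexity $K\cdot\poly(\Delta\log(NK/\delta))$.
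\end{lemma}
\begin{proof}
Correctness is Lemma~\ref{lem:global}. Terms of \eqref{eq:u} with $y\notin B(x)$ are at most $0$ and can be omitted. So, to compute $g_\rho(x)$, we read $f$ on $B(x)$ and ask which of the at most $\Delta K$ copies of these points are matched. The neighbors of a vertex $(y,j)$ of $U_f$ are copies of distinct points of $B(y)$, and they can be listed by reading $f$ on $B(y)$. Thus Theorem~\ref{thm:match} applies with $N_0=NK$ and $\Delta_0=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
On the hypergrid, $N=n^d$ and $\Delta=(2d+1)^r=d^{O(r)}$. If $K\le2^\Delta$, then $\log K\le d^{O(r)}$, and Lemmas~\ref{lem:global} and~\ref{lem:local} give the theorem.

If $K>2^\Delta$, they give everything except the seed length. In this case we can afford the standard greedy matching, which needs no seed. Write each pair of points at distance less than $r$ as $\{x,x+v\}$, where the first nonzero coordinate $v_k$ of $v$ is positive, and color it $(v,\lfloor x_k/v_k\rfloor\bmod2)$. This uses at most $\Delta$ colors, two for each $\pm v$, and distinct pairs of the same color are disjoint. Give each edge of $U_f$ the color of its pair of points, so that every color class is a matching. Go through the colors in order and add each edge whose endpoints are both unmatched. The result is a maximal matching $M$.

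Whether a vertex is matched after color $t$ is determined by the status, after color $t-1$, of that vertex and of its neighbor along color $t$, if there is one. So fewer than $2^{\Delta+1}<2K$ recursive calls decide whether a vertex is matched in $M$. Using $M$ in the proof of Lemma~\ref{lem:local} gives a deterministic filter with complexity $K^2\poly(\Delta\log(NK))$.
\end{proof}

\section{$\ell_0$-respecting Local Lipschitz Filter}\label{sec:l0}

The $\ell_0$-filter of~\cite{LLRV25} is the case of our formula in which each allowance is either $0$ or $r$.

\begin{theorem}[{\cite[Theorem~3.1]{LLRV25}}]
Let $\delta\in(0,1)$. Functions $f:[n]^d\to[0,r]$ admit an $\ell_0$-respecting local $(1,\delta)$-Lipschitz filter with blowup $2$ whose seed length, lookup complexity, and time complexity are $d^{O(r)}\polylog(n/\delta)$. If $x$ is in no violated pair, then $g_\rho(x)=f(x)$ for every seed $\rho$.
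\end{theorem}
\begin{proof}
Let $H$ be the graph of violated pairs, whose degrees are at most $\Delta$, and let $M=M_\rho(H)$. Set $z(x)=r$ if $x$ is matched and $z(x)=0$ otherwise. Let $g_\rho$ be the $1$-correction of $f$ by $z$, evaluated as in Lemma~\ref{lem:local}. If $M$ is maximal, then every violated pair contains a matched point, so $z$ is a $1$-cover and $g_\rho$ is Lipschitz by Claim~\ref{clm:envelope}. By the same claim, $g_\rho$ can differ from $f$ only on the $2|M|$ matched points. Every Lipschitz function differs from $f$ on at least $|M|$ points, one in each pair of $M$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $r\ge4$ be even, $d\ge r$, and $1\le c\le1+\frac1r$. Every local $(c,\frac14)$-Lipschitz filter for functions $f:\{0,1\}^d\to[0,r]$ makes at least $(\frac{d}{11r})^{r/2}$ lookups in the worst case.
\end{theorem}

For $d\ge121r$, this is at least $(d/r)^{r/4}$, which gives~\cite[Theorem~4.1]{LLRV25}. On the hypercube, with $\gamma=1/r$, $\delta=1/4$, and $r\le d^{1-\Omega(1)}$, it shows that Theorem~\ref{thm:l1} is optimal up to the constant in the exponent.

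\begin{proof}
Suppose the filter makes at most $q$ lookups per query. Let $k=r/2$ and $\phi_a(x)=\max(0,k-|x-a|)$. Independently of the seed $\rho$, choose a uniformly random pair $(a,b)$ with $|a-b|=r-1$, and set
\[
f_a=k-\phi_a,\qquad f_b=k+\phi_b,\qquad f_{ab}=k-\phi_a+\phi_b .
\]
All three functions take values in $[0,r]$. The first two are Lipschitz, with $f_a(a)=0$ and $f_b(b)=r$.

Let $E_a$ be the event that the filter, on input $f_a$ and query $a$, looks up a point where $\phi_b\ne0$. Define $E_b$ symmetrically. Once $a$ and $\rho$ are fixed, the lookups of this run are fixed, even if the filter is adaptive, while $b$ is uniform over $\binom d{r-1}$ points. The same holds with $a$ and $b$ exchanged. Hence $E_a$ and $E_b$ each have probability at most $qp$, where
\[
p=\frac{\sum_{i<k}\binom di}{\binom d{r-1}}
\le\Big(\frac{ed}{k-1}\Big)^{k-1}\Big(\frac rd\Big)^{r-1}
\le\Big(\frac{11d}{r}\Big)^{k-1}\Big(\frac rd\Big)^{2k-1}
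=\frac1{11}\Big(\frac{11r}{d}\Big)^{k}.
\]
The second inequality uses $k-1\ge r/4$ and $4e<11$.

Suppose that neither event occurs and that the filter fails on neither $f_a$ nor $f_b$. On query $a$, its runs on $f_{ab}$ and $f_a$ are identical, so it answers $0$ on input $f_{ab}$. Likewise, it answers $r$ on input $f_{ab}$ and query $b$. Since $r>c(r-1)$, it fails on $f_{ab}$. Thus one of $E_a$, $E_b$, and the three failure events always occurs. By the union bound, $1\le2qp+\frac34$, so $q\ge\frac1{8p}\ge(\frac d{11r})^{k}$.
\end{proof}

\end{document}
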